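# A short proof of the Campisi–Rathbun theorem on high distance knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campisi and Rathbun proved that any Heegaard splitting of a closed orientable 3-manifold, once stabilized, has cores of arbitrarily high distance. We give a short, elementary proof based on the classical inequality for intersection numbers under Dehn twists. It uses no laminations, train tracks, pseudo-Anosov maps or Whitehead graphs, and it does not decompose the splitting.

## 1. Introduction

Let $\Sigma$ be a closed orientable surface of genus at least 2. A *curve* is an essential simple closed curve in $\Sigma$, up to isotopy, and $d$ is distance in the curve graph. For a compression body $H$ with $\partial_+H=\Sigma$, let $\mathcal D(H)$ be the set of *meridians* of $H$, that is, curves bounding disks in $H$. A knot $K$ in a handlebody $V$ is a *core* if $V-\eta(K)$ is a compression body, where $\eta(K)$ is an open regular neighborhood.

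**Theorem.** *Let $M=V\cup_\Sigma W$ be a Heegaard splitting of genus at least 2 of a closed orientable 3-manifold, obtained by stabilizing an arbitrary splitting once. For every $n\ge 0$ there is a core $K_n$ of $V$ with*
$$d\big(\mathcal D(V-\eta(K_n)),\,\mathcal D(W)\big)\ \ge\ 2n+2 .$$

This is the main theorem of Campisi and Rathbun [CR, Theorem 1.2]. Orientability and genus at least 2 are the conditions under which they define distance. Starting from a splitting of genus $g-1$ gives [CR, Theorem 1.1]: for every such genus $g>\operatorname{genus}(M)$, there are knots in $M$ whose exteriors have genus $g$ splittings of arbitrarily high distance.

**Previous work.** Hempel [He], adapting an argument of Kobayashi [Ko], showed that high distance splittings exist. Minsky, Moriah and Schleimer [MMS] proved the theorem for $S^3$. They build a meridian that traverses all seams of two curve systems, use it to construct a pseudo-Anosov map extending over $V$, and finish with a limit argument in the space of projective measured laminations.

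Campisi and Rathbun follow this scheme for general $M$. To find the meridian, they decompose the splitting into irreducible summands, treat these with Whitehead graphs and train tracks, and splice the resulting curves together. I know of no simpler proof in the literature. The later analogue for bridge splittings [IS] relies on their curve and on the same lamination argument. There are combinatorial constructions of high distance splittings by Dehn twists, such as [LM, Yo], but they do not prescribe the ambient manifold.

**What is new.** The new contribution is the proof, which shortens both halves of the argument.

1. **Finding the meridian.** We never compare the disks of $V$ with those of $W$, apart from the stabilizing pair. If $e$ is a nonseparating meridian of $V$, then twisting about *any* curve disjoint from $e$ carries a band sum of two copies of $e$ to another meridian. This produces the required meridian for an arbitrary pants decomposition outside the stabilizing handle (Lemma 3). We also need to handle only one pants decomposition at a time. This replaces Sections 3 and 5 of [CR] and the construction in their Section 6.
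2. **Producing distance.** A ping-pong argument with intersection numbers (Lemma 1) replaces Thurston's construction and the lamination argument. It gives $K_n$ by a formula in Dehn twists, with an explicit distance bound.

**Borrowed ideas.** The plan of moving a fixed core by twists about meridians, one of them a band sum, comes from [MMS]. Full curves come from [Ko], and Lemma 2 is the standard wave argument. The ping-pong sets are the usual ones for showing that two twists generate a free group [FM, §3.5]. Inequality (2) appears in [HT, Lemma 1.6]. The constructions of the curve $\mu$ and of the filling pair adapt the proof of [FM, Proposition 3.5]. Linear distance growth for products of high powers of twists about a filling pair is known through the bounded geodesic image theorem (see [BK]); we do not use that result.

## 2. Standard facts

Write $i(x,y)$ for geometric intersection number, and say that $x$ *crosses* $y$ if $i(x,y)>0$. Crossing curves are at distance at least 2. Let $T_c$ be the left Dehn twist about $c$.

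Besides the bigon criterion, we quote one textbook result [FM, Proposition 3.4]. If $c_1,\dots,c_r$ are disjoint curves, $\tau=T_{c_1}\cdots T_{c_r}$ and $k\ge1$, then for all curves $x,y$,
$$\Big|\,i(\tau^k x,y)-k\sum_j i(x,c_j)\,i(c_j,y)\Big|\ \le\ i(x,y). \tag{1}$$

We also use four basic facts about a handlebody with boundary $\Sigma$.

* **(H1)** The twist about a meridian extends to a homeomorphism of the handlebody.
* **(H2)** Any set of disjoint meridians extends to a pants decomposition of $\Sigma$ by meridians.
* **(H3)** If a one-holed torus in $\Sigma$ contains a nonseparating meridian, then its boundary is a meridian, since it bounds a band sum of two copies of the disk.
* **(H4)** Any two meridians have algebraic intersection number zero.

## 3. Ping-pong

Suppose that the curves $a,b$ *fill* $\Sigma$, meaning that every curve crosses $a$ or $b$. In minimal position they cut $\Sigma$ into disks. Put $|x|=i(x,a)+i(x,b)>0$. Then
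$$i(x,y)\le |x|\,|y| \quad\text{for all curves } x,y. \tag{2}$$
To see this, put $x$ and $y$ in general position, each meeting $a$ and $b$ minimally. Then $a\cup b$ cuts them into $|x|$ and $|y|$ arcs. Straighten these arcs to chords of the complementary disks. Two chords meet at most once, which proves (2).

Partition the set of all curves into
$$A=\{x: i(x,a)\ge i(x,b)\},\qquad B=\{x: i(x,b)>i(x,a)\}.$$
Thus $0<|x|\le 2i(x,a)$ on $A$, and $0<|x|\le 2i(x,b)$ on $B$. Put $\alpha=T_a^5$ and $\beta=T_b^5$.

**Lemma 1.** *For all $n\ge0$ we have $d\big(\beta(\alpha\beta)^nB,\ B\big)\ge 2n+2$.*

*Proof.* Let $N_r$ denote the closed $r$-neighborhood in the set of curves. If $x,y\in A$, then (1) and (2) give
$$i(\alpha x,y)\ \ge\ 5\,i(x,a)\,i(y,a)-|x|\,|y|\ \ge\ i(x,a)\,i(y,a)\ >\ 0 .$$
Hence $N_1(\alpha A)\subset B$. In the same way, $N_1(\beta B)\subset A$. Since twists are isometries,
$$N_2(\alpha\beta B)=N_1\big(\alpha N_1(\beta B)\big)\subset N_1(\alpha A)\subset B .$$
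By induction, $N_{2n}((\alpha\beta)^nB)\subset B$. Therefore $N_{2n+1}(\beta(\alpha\beta)^nB)\subset N_1(\beta B)\subset A$, and $A$ is disjoint from $B$. ∎

## 4. Full curves

Let $Q$ be a pants decomposition of $\Sigma$. A curve $x$ is *$Q$-full* if it satisfies the strict triangle inequalities
$$i(x,q_1)<i(x,q_2)+i(x,q_3)$$
whenever $q_1,q_2,q_3$ are the three cuffs of a pair of pants, in any order. Two cuffs may come from the same curve of $Q$. Adding two of these inequalities shows that a $Q$-full curve crosses every curve of $Q$.

**Lemma 2.** *If $Q$ consists of meridians of a handlebody $H$, then no meridian of $H$ is $Q$-full.*

*Proof.* Let $x$ be a meridian meeting $Q$ minimally. If $x$ misses $Q$, it is not full. Otherwise, choose disjoint disks bounded by $Q$, and a disk bounded by $x$ that meets them transversely and only in arcs. An outermost arc cuts off a subarc $\omega$ of $x$ that lies in one pair of pants and has both ends on one cuff $q_1$.

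By minimality, all arcs of $x$ in this pair of pants are essential. So $\omega$ separates the other two cuffs $q_2,q_3$, and every arc of $x$ leaving $q_2$ or $q_3$ ends on $q_1$. Hence $i(x,q_1)>i(x,q_2)+i(x,q_3)$. ∎

Now let $V\cup_\Sigma W$ be as in the theorem. Since it is stabilized, there are meridians $e$ of $V$ and $f$ of $W$ that meet transversely in one point. Let $R$ be a regular neighborhood of $e\cup f$, which is a one-holed torus, and let $\delta=\partial R$. By (H3), $\delta$ is a meridian of both $V$ and $W$.

Let $G$ be the group generated by twists about meridians of $V$. By (H1), its elements extend over $V$, so they preserve $\mathcal D(V)$.

**Lemma 3.** *Let $Q$ be any pants decomposition containing $\delta$ and $f$, and let $y$ be a meridian of $V$ crossing $e$. Then there is $h\in G$ such that $h(e)=e$ and $h(y)$ is $Q$-full.*

*Proof.* We first draw a curve $\mu$, disjoint from $e$, with
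$$i(\mu,f)=1,\qquad i(\mu,q)=2\quad\text{for } q\in Q-\{f\}. \tag{3}$$
Mark two points on each curve of $Q-\{f\}$, to serve as endpoints of arcs. In each pair of pants outside $R$, draw three disjoint arcs, one joining each pair of cuffs. In $R$, draw one arc that misses $e$ and meets $f$ once. The union $\mu$ of these arcs is a closed 1-manifold. Choose the arcs so that it has as few components as possible.

Suppose the two marked points of some $q$ lay on different components. Giving the arcs on one side of $q$ (a side outside $R$) a half twist along $q$ would exchange their endpoints and merge those components. So all arcs ending on a given $q$ lie in one component. Any two arcs in a pair of pants end on a common cuff, and $\Sigma$ is connected, so $\mu$ is connected. Every arc of $\mu-Q$ joins distinct cuffs, so there are no bigons, and (3) holds.

Put $m=T_\mu(\delta)$. It bounds the one-holed torus $T_\mu(R)$, which still contains $e$. So $m$ is disjoint from $e$, and **$m$ is a meridian of $V$** by (H3). Since $i(\delta,q)=0$ for all $q\in Q$, inequality (1) gives
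$$i(m,q)=i(\delta,\mu)\,i(\mu,q)=2\,i(\mu,q).$$

Let $s=i(y,m)$ and $t=i(y,e)>0$. If $s$ were zero, then $y$ would lie in $T_\mu(R)$, since it crosses $e$. But crossing curves in a one-holed torus have nonzero algebraic intersection number, contradicting (H4). So $s>0$.

The element $\tau=T_mT_e\in G$ fixes $e$. By (1) and (3), for $q\in Q$,
$$\lim_{k\to\infty}\frac{i(\tau^ky,q)}{k}=s\,i(m,q)+t\,i(e,q)=\begin{cases}2s+t,& q=f,\\ 4s,& q\ne f.\end{cases}$$
On the cuffs of a pair of pants, these limits are $(4s,4s,4s)$ outside $R$ and $(4s,\,2s+t,\,2s+t)$ inside $R$. Both triples satisfy the strict triangle inequalities. So $h=\tau^k$ works for large $k$. ∎

## 5. Proof of the theorem

**Step 1: an initial core.** A disk bounded by $\delta$ cuts off from $V$ a solid torus $X$ with meridian $e$. Its central circle $K$ is a core of $V$. Dehn surgery on $K$ along the slope parallel to $f$ replaces $X$ by a solid torus with meridian $f$. It therefore turns $V$ into a handlebody $U$ with boundary $\Sigma$, and
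$$\mathcal D(V-\eta(K))\subset\mathcal D(U).$$

By (H2), extend $\{\delta,e\}$ to a pants decomposition $P$ by meridians of $V$. The curves of $P-\{e\}$ bound disks outside $X$, so $Q_U=(P-\{e\})\cup\{f\}$ is a pants decomposition by meridians of $U$. Also extend $\{\delta,f\}$ to a pants decomposition $Q_W$ by meridians of $W$.

**Step 2: two meridians of $V$ that fill.** First we find a meridian $y$ of $V$ crossing $e$. Take a nonseparating meridian $e'$ of $V$ outside $R$, and a curve $c$ meeting each of $e,e'$ once. Let $y$ be the boundary of a regular neighborhood of $c\cup e'$. It is a meridian by (H3). If $e$ missed $y$, it would lie in this one-holed torus, since it crosses $c$. But the only nonseparating curve there that misses $e'$ is $e'$ itself. So $y$ crosses $e$.

Apply Lemma 3 to $Q_U$ and $y$, and put $a=h(y)$. This meridian of $V$ crosses $e$ and every curve of $Q_U$, hence every curve of $P$. Put
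$$b=\Big(\prod_{p\in P}T_p\Big)(a),$$
which is also a meridian of $V$. If a curve $x$ crossed neither $a$ nor $b$, then (1) would give $\sum_{p\in P} i(a,p)\,i(p,x)=0$. So $x$ would miss $P$ and hence belong to $P$. Then $x$ would cross $a$, a contradiction.

Thus $a,b$ fill. Define $|\cdot|$, $A$, $B$, $\alpha$, $\beta$ as in Section 3, and note that $\alpha,\beta\in G$.

**Step 3: for each $H\in\{U,W\}$ there is $g_H\in G$ with $\mathcal D(H)\subset g_H(B)$.** Since $a$ crosses $e$, Lemma 3 gives $h\in G$ such that $h(a)$ is $Q_H$-full. Equivalently, $a$ is $Q$-full for $Q=h^{-1}(Q_H)$. Fix an integer $k>6\max_{q\in Q}|q|$. For all $x\in A$ and $q\in Q$, inequalities (1) and (2) give
$$\left|\frac{i(T_a^kx,q)}{k\,i(x,a)}-i(a,q)\right|\ \le\ \frac{|x|\,|q|}{k\,i(x,a)}\ \le\ \frac{2|q|}{k}\ <\ \frac13 .$$
Strict triangle inequalities between integers survive errors smaller than $1/3$. So $T_a^kx$ is $Q$-full for every $x\in A$.

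Put $g_H=hT_a^k\in G$. Every curve in $g_H(A)$ is $Q_H$-full, so by Lemma 2 none is a meridian of $H$. Hence $\mathcal D(H)\subset g_H(B)$.

**Step 4: the knots.** Extend
$$\varphi_n=g_W\,\beta(\alpha\beta)^n\,g_U^{-1}\in G$$
to a homeomorphism of $V$, and let $K_n=\varphi_n(K)$. This is a core of $V$. By Steps 1 and 3,
$$\mathcal D(V-\eta(K_n))\ \subset\ \varphi_n\mathcal D(U)\ \subset\ g_W\,\beta(\alpha\beta)^n(B),\qquad \mathcal D(W)\ \subset\ g_W(B).$$
Since $g_W$ is an isometry, Lemma 1 shows that these two sets are at distance at least $2n+2$. ∎
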